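\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\FS}{\mathbb S}
\newcommand{\op}{^{op}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Boolean matrices and a three-term identity]
{Boolean matrices, simple modules, and a three-term identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

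\begin{abstract}
Bouc and Th\'evenaz found a formula for the dimensions of the simple modules of the algebra of Boolean matrices, or equivalently of the evaluations of simple correspondence functors. We give a short proof of this formula over an arbitrary field, and of the underlying basis theorem over an arbitrary commutative ring. The system of linear equations which governs the problem is made unitriangular by repeated use of one three-term identity.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite set and $k$ a field. The relations on~$X$, or Boolean matrices, form a monoid under composition, and we write $\CR_X$ for its algebra over~$k$. The simple $\CR_X$-modules are the evaluations $S_{E,R,V}(X)$ of simple correspondence functors, where $(E,R)$ is a poset with at most $|X|$ elements and $V$ is a simple $k\Aut(E,R)$-module. Their dimensions were found by Bouc and Th\'evenaz~\cite{BT4} (see also the earlier preprint~\cite{BT0}), who proved that
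\begin{equation}\label{formula}
\dim_k S_{E,R\op,V}(X)=\frac{\dim_k V}{|\Aut(E,R)|}\sum_{i=0}^{|E|}(-1)^i\binom{|E|}{i}(|G|-i)^{|X|}.
\end{equation}
Here $G$ is an explicit subset of a lattice~$T$ whose poset of join-irreducible elements is~$(E,R)$. The purpose of this paper is to give a short proof of their theorem.

The formula comes from a basis of a module $\FS_{E,R\op}(X)$, the evaluation of a fundamental functor. By~\cite{BT3}, this module is the quotient of the free module on the maps $X\to T$ by the solutions of a system of linear equations. The basis consists of the classes of the maps whose image lies between $E$ and~$G$. In~\cite{BT4}, spanning and independence are proved separately, after a study of certain chains in~$T$. Spanning is obtained by constructing solutions as alternating sums along these chains. Independence is obtained from a block triangular matrix, whose diagonal blocks are factored as tensor products and then treated by a structure theorem for total orders \cite[Theorem~11.8]{BT3}.

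We operate on the equations instead, and never construct a solution. Write $[\,\cdot\,]$ for the truth value, $1$ or~$0$, of a statement. A join-irreducible element~$e$ satisfies
\[
[s\vee t=e]=[s=e]\,[t\le e]+[t=e]\,[s<e].
\]
Read as a row operation, this identity allows us to lower an upper bound~$e$ occurring in the equations to the element just below it (Lemma~\ref{lowering}). When no bound can be lowered any further, the nonzero equations are indexed by the proposed basis and are unitriangular on it. This gives spanning and independence together, and the set~$G$ appears as the place where the process stops. The argument occupies Section~\ref{Section-basis}. In Section~\ref{Section-simple}, the same triangular matrix handles the passage to $S_{E,R\op,V}$. There $k$ may be any commutative ring and $V$ any module, whereas \cite[Theorem~6.10]{BT4} assumes a field and a simple module.

The functors, the set~$G$, the basis and the system of equations are all due to Bouc and Th\'evenaz. Proposition~\ref{equations} and Lemma~\ref{W-forms} below are versions of Theorems 6.5, 7.1 and~7.3 of~\cite{BT3}, and we prove them from the definitions. Studying the span of the equations is in the spirit of the duality of \cite[Sections 8 and~9]{BT3}. What is new, as far as we know, is Lemma~\ref{lowering} and the triangular system that it produces. Among later papers, \cite{Bo} describes $G$ in terms of $(E,R)$ alone and quotes~\eqref{formula} from~\cite{BT4}, while \cite{BT5}, which we have not been able to consult, concerns further functors obtained by duality.

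Our proof of~\eqref{formula} takes only definitions from the papers just cited. The known parametrization of simple functors~\cite{BT2} is quoted in Section~\ref{Section-algebra}, where it serves to identify the modules under study with the simple $\CR_X$-modules.

\section{Notation for lattices}\label{Section-lattices}

Throughout the paper, $T$ is a finite lattice, with least element~$\hat0$ and greatest element~$\hat1$. The empty join is~$\hat0$ and the empty meet is~$\hat1$. Maps with values in~$T$ are ordered pointwise. An element of~$T$ is \emph{irreducible} if it belongs to every subset of which it is the join. We let $(E,R)=\Irr(T)$ be the poset of irreducible elements, so that $(e,e')\in R$ means $e\le e'$, and we let $R\op$ be the opposite order. We write $\iota:E\to T$ for the inclusion and put
\[
A=\Aut(E,R)=\Aut(E,R\op).
\]
Each element of~$T$ is the join of the irreducible elements below it. Every finite poset occurs as $\Irr(T)$: take for $T$ the lattice of its lower ideals, whose irreducible elements are the principal ideals. For this choice, the action of~$A$ on~$E$ extends to an action on the lattice~$T$.

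\begin{notation}\label{notation-G}
For $t\in T$, put
\[
r(t)=\bigvee\{s\in T\mid s<t\},\qquad \sigma(t)=\bigwedge\{e\in E\mid e>t\}.
\]
Both maps preserve the order and $r(t)\le t\le\sigma(t)$, so their iterates stabilize at maps $r^\infty$ and~$\sigma^\infty$. We have $r(t)<t$ exactly when $t\in E$, and in that case $s<t$ is equivalent to $s\le r(t)$. In particular $r^\infty$ takes no value in~$E$. Set
\[
W=\{t\in T\mid\sigma(t)=t\},\qquad G=E\sqcup r^\infty(W),
\]
and, for a finite set~$X$,
\[
\CB_X=\{\beta:X\to T\mid E\subseteq\beta(X)\subseteq G\}.
\]
\end{notation}

Inclusion--exclusion on the elements of~$E$ missed by a map $X\to G$ gives
\begin{equation}\label{count}
|\CB_X|=\sum_{i=0}^{|E|}(-1)^i\binom{|E|}{i}(|G|-i)^{|X|}.
\end{equation}
The following lemma is needed only to check that our set~$G$ is the one which appears in \cite[Theorem~6.11]{BT4}.

\begin{lemma}
$r^\infty(W)=\{t\in T\mid t=r^\infty\sigma^\infty(t)\}$.
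\end{lemma}

\begin{proof}
The right hand side is contained in the left because $\sigma^\infty(t)\in W$. If $t=r^\infty(w)$ with $w\in W$, then $t\le w$, hence $t\le\sigma^\infty(t)\le w$. Applying $r^\infty$ gives $t\le r^\infty\sigma^\infty(t)\le t$.
\end{proof}

\section{Correspondence functors and linear equations}\label{Section-functors}

In this section we recall the definitions from~\cite{BT2,BT3} and derive the system of equations. Unless otherwise stated, $k$ is any commutative ring and $X$ is any finite set.

Let $\CC(Y,X)$ be the set of subsets of $Y\times X$, called \emph{correspondences}. They compose as relations do, and make the finite sets into a category. A \emph{correspondence functor} is a functor from this category to $k$-modules. We write $k\Omega$ for the free module on a set~$\Omega$, so that $\CR_X=k\CC(X,X)$. To an element $\tau$ of the symmetric group~$\Sigma_E$ corresponds the relation $\Delta_\tau=\{(\tau(e),e)\mid e\in E\}$, and $\Delta_E$ is the identity relation.

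A left $\CR_E$-module $M$ gives rise to a correspondence functor $S_{E,M}$. Its value $S_{E,M}(X)$ is the quotient of $k\CC(X,E)\otimes_{\CR_E}M$ defined by the rule
\begin{equation}\label{zero}
\overline{\textstyle\sum_iP_i\otimes m_i}=0\iff \sum_i(QP_i)\,m_i=0\quad\text{for all }Q\in\CC(E,X),
\end{equation}
where a bar denotes a class. Correspondences act by composition on the left.

The \emph{fundamental module} $\CP_Ef$, where $f=f_{R\op}$, was introduced in~\cite{BT1} (see also \cite[Section~2]{BT3}). It is the $(\CR_E,kA)$-bimodule with $k$-basis $\{\Delta_\tau f\mid\tau\in\Sigma_E\}$ in which $(\Delta_\tau f)\,a=\Delta_{\tau a}f$ for $a\in A$ and, for $U\in\CC(E,E)$,
\[
Uf=\begin{cases}\Delta_\tau f&\text{if }\Delta_E\subseteq\Delta_{\tau^{-1}}U\subseteq R\op\text{ with }\tau\in\Sigma_E,\\
0&\text{if there is no such }\tau.\end{cases}
\]
The \emph{fundamental functor} and the functor attached to a left $kA$-module~$V$ are
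\[
\FS_{E,R\op}=S_{E,\,\CP_Ef},\qquad S_{E,R\op,V}=S_{E,\,\CP_Ef\otimes_{kA}V}.
\]

Correspondences also act on maps to~$T$. For $Q\in\CC(Y,X)$ and $\varphi\in T^X$, the map $Q\varphi\in T^Y$ is given by
\[
(Q\varphi)(y)=\bigvee_{(y,x)\in Q}\varphi(x).
\]
This action is compatible with composition, and we extend it bilinearly. Note that $\Delta_\tau\iota=\iota\tau^{-1}$.

\begin{lemma}\label{action}
For $U\in\CC(E,E)$, we have $Uf=\sum_{\tau\in\Sigma_E}[U\iota=\iota\tau^{-1}]\,\Delta_\tau f$.
\end{lemma}

\begin{proof}
The equality $U\iota=\iota$ says that each $e\in E$ is the join of the set of $e'$ with $(e,e')\in U$. By irreducibility, this means that $e$ is the greatest element of that set. Thus $U\iota=\iota$ if and only if $\Delta_E\subseteq U\subseteq R\op$. Now replace $U$ by $\Delta_{\tau^{-1}}U$.
\end{proof}

In other words, the left module $\CP_Ef$ is simply $kT^E$ modulo the maps which miss an element of~$E$.

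For $Q\in\CC(E,X)$, let $\lambda_Q$ be the linear form on $kT^X$ defined by
\[
\lambda_Q(\varphi)=[Q\varphi=\iota]\qquad(\varphi\in T^X).
\]

\begin{proposition}\label{equations}
There is a unique $k$-linear map $\Theta:kT^X\to\FS_{E,R\op}(X)$ such that $\Theta(P\iota)=\overline{P\otimes f}$ for all $P\in\CC(X,E)$. It is surjective, and
\[
\Ker\Theta=\bigcap_{Q\in\CC(E,X)}\Ker\lambda_Q.
\]
\end{proposition}

\begin{proof}
Consider the maps $c\mapsto c\iota$ and $c\mapsto\overline{c\otimes f}$ on $k\CC(X,E)$. The first is onto $kT^X$, because $\varphi=\Gamma_\varphi\iota$ for $\Gamma_\varphi=\{(x,e)\mid e\le\varphi(x)\}$. The second is onto $\FS_{E,R\op}(X)$, because $f$ generates $\CP_Ef$.

By~\eqref{zero}, $\overline{c\otimes f}=0$ if and only if $Qcf=0$ for all~$Q$. The coefficient of $\Delta_\tau f$ in $Qcf$ is the coefficient of $f$ in $(\Delta_{\tau^{-1}}Q)cf$, so it is equivalent to require that the coefficient of $f$ in $Qcf$ vanish for all~$Q$. By Lemma~\ref{action}, this coefficient is $\lambda_Q(c\iota)$. Hence the second map factors through the first, with the stated kernel.
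\end{proof}

Since $\Theta(\varphi)=\overline{\Gamma_\varphi\otimes f}$, this is the map denoted by $\Theta_{T,X}$ in~\cite{BT4}.

\section{A basis for the evaluations of fundamental functors}\label{Section-basis}

We now replace the forms $\lambda_Q$ by a triangular family with the same span. For $\varphi\in T^X$ and $Y\subseteq X$, write $\varphi_Y=\bigvee_{x\in Y}\varphi(x)$.

\begin{definition}
Let $C\subseteq T$. A \emph{$C$-form} is a linear form on $kT^X$ given on $T^X$ by
\[
\varphi\longmapsto\prod_{e\in E}[\varphi_{Y_e}=e]\;\prod_{c\in C}[\varphi_{Z_c}\le c],
\qquad\text{where}\quad X=\bigsqcup_{e\in E}Y_e\;\sqcup\;\bigsqcup_{c\in C}Z_c.
\]
The parts of the decomposition may be empty, and an element $e\in E\cap C$ has two separate parts $Y_e$ and~$Z_e$. We denote by $\CL(C)$ the $k$-linear span of the $C$-forms.
\end{definition}

\begin{lemma}\label{W-forms}
The forms $\lambda_Q$, for $Q\in\CC(E,X)$, are exactly the $W$-forms.
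\end{lemma}

\begin{proof}
Given $Q$, set $Q_x=\{e\in E\mid(e,x)\in Q\}$ and $m(x)=\bigwedge Q_x$. We decompose $X$ as follows. If $m(x)\in Q_x$, put $x$ in $Y_{m(x)}$. Otherwise all the elements of $Q_x$ are strictly above $m(x)$, so $\sigma(m(x))\le m(x)$ and $m(x)\in W$; in this case put $x$ in $Z_{m(x)}$. Every decomposition $X=\bigsqcup_{e\in E}Y_e\sqcup\bigsqcup_{w\in W}Z_w$ arises in this way: take $Q_x=\{e\}$ for $x\in Y_e$, and $Q_x=\{e\in E\mid e>w\}$ for $x\in Z_w$.

It remains to see that $\lambda_Q$ is the $W$-form of its decomposition. Both forms vanish at~$\varphi$ unless $\varphi\le m$, so assume that $\varphi\le m$. Then $(Q\varphi)(e)\le e$, $\varphi_{Y_e}\le e$ and $\varphi_{Z_w}\le w$ for all $e\in E$ and $w\in W$. By irreducibility,
\begin{align*}
(Q\varphi)(e)=e&\iff\varphi(x)=e\text{ for some $x$ with }e\in Q_x,\\
\varphi_{Y_e}=e&\iff\varphi(x)=e\text{ for some }x\in Y_e.
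\end{align*}
The conditions on the right are equivalent. Indeed $x\in Y_e$ implies $e\in Q_x$, while $\varphi(x)=e\in Q_x$ implies $e\le m(x)\le e$, hence $x\in Y_e$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lowering}
For every subset $C$ of~$T$, we have $\CL(C)=\CL(r^\infty(C))$.
\end{lemma}

\begin{proof}
If $C\cap E=\emptyset$, then $r^\infty(C)=C$. Otherwise choose $e\in C\cap E$ and put $C'=(C-\{e\})\cup\{r(e)\}$, so that $r^\infty(C')=r^\infty(C)$. By induction on $\sum_{c\in C}|\{s\in T\mid s\le c\}|$, it suffices to prove that $\CL(C)=\CL(C')$.

Since $e$ is irreducible, $s\vee t=e$ holds if and only if either $s=e$ and $t\le e$, or $s<e$ and $t=e$. These cases exclude each other. Hence, for disjoint subsets $Y,Z$ of~$X$,
\begin{equation}\label{three-terms}
[\varphi_{Y\sqcup Z}=e]=[\varphi_Y=e]\,[\varphi_Z\le e]+[\varphi_Z=e]\,[\varphi_Y\le r(e)].
\end{equation}
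Decompose $X-(Y\sqcup Z)$ in any way into parts $Y_d$, for $d\in E-\{e\}$, and $Z_c$, for $c\in C-\{e\}$, and multiply~\eqref{three-terms} by
\[
\prod_{d\in E-\{e\}}[\varphi_{Y_d}=d]\prod_{c\in C-\{e\}}[\varphi_{Z_c}\le c].
\]
We obtain a relation $\nu_0=\nu+\nu'$ between three linear forms. The form $\nu_0$ is both a $C$-form and a $C'$-form, because an empty part $Z_c$ contributes the factor~$1$. As the choices vary, $\nu$ runs through all $C$-forms and $\nu'$ runs through all $C'$-forms. (If $r(e)$ already lies in~$C$, the two factors of $\nu'$ with bound $r(e)$ combine into $[\varphi_{Y\sqcup Z_{r(e)}}\le r(e)]$.) Thus $\nu=\nu_0-\nu'$ shows that $\CL(C)\subseteq\CL(C')$, and $\nu'=\nu_0-\nu$ shows the reverse inclusion.
\end{proof}

Since $G$ is the disjoint union of $E$ and $r^\infty(W)$, the decompositions of~$X$ which define the $r^\infty(W)$-forms are the decompositions into fibres of the maps $\beta:X\to G$. The form attached to~$\beta$ is
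\[
\mu_\beta(\varphi)=\prod_{e\in E}[\varphi_{\beta^{-1}(e)}=e]\prod_{c\in r^\infty(W)}[\varphi_{\beta^{-1}(c)}\le c].
\]

\begin{proposition}\label{triangular}\leavevmode
\begin{enumerate}
\item The forms $\mu_\beta$, for $\beta\in\CB_X$, have the same $k$-linear span as the forms~$\lambda_Q$.
\item The matrix $\big(\mu_\beta(\varphi)\big)_{\beta,\varphi\in\CB_X}$ is unitriangular for any total order on $\CB_X$ refining the pointwise order. In particular it is invertible over~$k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemmas~\ref{W-forms} and~\ref{lowering}, the span of the $\lambda_Q$ is $\CL(r^\infty(W))$, which is the span of the $\mu_\beta$ for $\beta:X\to G$. If $\beta$ misses some $e\in E$, then $\mu_\beta=0$ because $\varphi_\emptyset=\hat0\ne e$.

(b) By definition, $\mu_\beta(\varphi)=0$ unless $\varphi\le\beta$, and $\mu_\beta(\beta)=1$ for $\beta\in\CB_X$.
\end{proof}

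We deduce the basis theorem \cite[Theorem~5.6]{BT4}.

\begin{theorem}\label{basis}
Let $k$ be a commutative ring, $T$ a finite lattice with $\Irr(T)=(E,R)$, and $X$ a finite set. The family $\big(\Theta(\beta)\big)_{\beta\in\CB_X}$ is a $k$-basis of $\FS_{E,R\op}(X)$.
\end{theorem}

\begin{proof}
The map $(\mu_\beta)_{\beta\in\CB_X}:kT^X\to k^{\CB_X}$ has kernel $\Ker\Theta$, by Propositions~\ref{equations} and~\ref{triangular}(a). Its restriction to $k\CB_X$ is bijective, by Proposition~\ref{triangular}(b). Therefore $kT^X=k\CB_X\oplus\Ker\Theta$, and the result follows because $\Theta$ is surjective.
\end{proof}

Taking $k=\mathbb Z$, we see that $|\CB_X|$ is the same for all lattices $T$ with $\Irr(T)=(E,R)$.

\section{Evaluations of simple functors}\label{Section-simple}

By~\eqref{zero}, a homomorphism of $\CR_E$-modules $M\to M'$ induces a morphism $S_{E,M}\to S_{E,M'}$. Consequently $A$ acts on the right on $\FS_{E,R\op}$ and, for a left $kA$-module~$V$, the homomorphisms $m\mapsto m\otimes v$ yield a surjective morphism of functors
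\[
\Psi:\FS_{E,R\op}\otimes_{kA}V\longrightarrow S_{E,R\op,V},\qquad
\overline{P\otimes m}\otimes v\longmapsto\overline{P\otimes(m\otimes v)}.
\]
The following result contains Theorems 6.6, 6.10 and~6.11 of~\cite{BT4}.

\begin{theorem}\label{main}
Let $k$ be a commutative ring, $T$ a finite lattice with $\Irr(T)=(E,R)$, $X$ a finite set, and $V$ any left $kA$-module.
\begin{enumerate}
\item The right $kA$-module $\FS_{E,R\op}(X)$ is free of rank $|\CB_X|/|A|$.
\item $\Psi$ is an isomorphism.
\item As a $k$-module, $S_{E,R\op,V}(X)$ is a direct sum of $|\CB_X|/|A|$ copies of~$V$. In particular, formula~\eqref{formula} holds whenever $k$ is a field and $V$ is finite-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
As $|\CB_X|$ does not depend on the choice of~$T$, we may assume that $T$ is the lattice of lower ideals of $(E,R)$. Then $A$ acts on~$T$, hence on $T^X$ by composition, and this action commutes with the action of correspondences. The subsets $E$ and $G$ are $A$-invariant, so $A$ permutes~$\CB_X$. It does so freely, because every $\beta\in\CB_X$ has $E$ in its image. Let $\Omega$ be a set of representatives of the orbits.

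(a) We argue as in~\cite{BT4}. For $a\in A$ we have $\Delta_a\iota=\iota a^{-1}=a^{-1}\iota$, so
\[
\Theta(\varphi)\,a=\overline{\Gamma_\varphi\Delta_a\otimes f}=\Theta(\Gamma_\varphi\Delta_a\iota)=\Theta(a^{-1}\varphi).
\]
Thus $A$ permutes freely the basis of Theorem~\ref{basis}, and the elements $\Theta(\omega)$, for $\omega\in\Omega$, form a $kA$-basis.

(b) By~(a), an element of $\FS_{E,R\op}(X)\otimes_{kA}V$ can be written $\sum_{\omega\in\Omega}\Theta(\omega)\otimes v_\omega$. Suppose that $\Psi$ maps it to zero. By~\eqref{zero},
\[
\sum_{\omega\in\Omega}Q\Gamma_\omega f\otimes v_\omega=0\qquad\text{for all }Q\in\CC(E,X).
\]
Apply the $k$-linear map $\CP_Ef\otimes_{kA}V\to V$ which sends $\Delta_\tau f\otimes v$ to $\tau v$ if $\tau\in A$, and to $0$ otherwise. By Lemma~\ref{action}, the coefficient of $\Delta_af$ in $Q\Gamma_\omega f$ is $[Q\omega=a^{-1}\iota]=\lambda_Q(a\omega)$ for $a\in A$. We obtain
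\[
\sum_{\omega\in\Omega}\sum_{a\in A}\lambda_Q(a\omega)\,av_\omega=0\qquad\text{for all }Q\in\CC(E,X).
\]
By Proposition~\ref{triangular}(a), the same equations hold with $\lambda_Q$ replaced by $\mu_\beta$, for every $\beta\in\CB_X$. Since $a\omega$ runs exactly once through~$\CB_X$, the elements $av_\omega$ of~$V$ satisfy a homogeneous linear system whose matrix is the invertible matrix of Proposition~\ref{triangular}(b). They are therefore all zero, and $\Psi$ is injective.

(c) Combine (a), (b) and~\eqref{count}.
\end{proof}

\section{Simple modules for the algebra of Boolean matrices}\label{Section-algebra}

From now on, $k$ is a field. To state the result in terms of~$\CR_X$, we quote two facts from~\cite{BT2}. Neither of them involves dimensions, and the first holds for representations of any small category.
\begin{itemize}
\item Evaluation at~$X$ is a bijection from the isomorphism classes of simple correspondence functors which do not vanish at~$X$ to the isomorphism classes of simple $\CR_X$-modules \cite[Lemma~2.5 and Proposition~2.7]{BT2}.
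\item The assignment $(E,R,V)\mapsto S_{E,R,V}$ is a bijection from the isomorphism classes of triples, with $(E,R)$ a finite poset and $V$ a simple $k\Aut(E,R)$-module, to the isomorphism classes of simple correspondence functors \cite[Theorem~4.7 and Notation~4.8]{BT2}.
\end{itemize}
We then recover Theorems 7.1 and~7.2 of~\cite{BT4}.

\begin{theorem}\label{modules}
Let $k$ be a field and $X$ a finite set. Let $(E,R,V)$ run through the isomorphism classes of triples as above with $|E|\le|X|$. Then $S_{E,R\op,V}(X)$ runs exactly once through the isomorphism classes of simple $\CR_X$-modules, and
\[
\dim_k S_{E,R\op,V}(X)=\frac{\dim_k V}{|\Aut(E,R)|}\sum_{i=0}^{|E|}(-1)^i\binom{|E|}{i}(|G|-i)^{|X|},
\]
where $G$ is computed in any finite lattice $T$ with $\Irr(T)=(E,R)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}(c), the formula holds for every triple, and $S_{E,R\op,V}(X)\ne0$ if and only if $\CB_X\ne\emptyset$. The set $G$ is nonempty because $\hat1\in W$, so $\CB_X\ne\emptyset$ if and only if $|E|\le|X|$. The two facts above complete the proof.
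\end{proof}

The triangular system also gives the action of a relation $U\in\CC(X,X)$. For $\varphi\in\CB_X$, we have $U\,\Theta(\varphi)=\Theta(U\varphi)=\sum_{\gamma\in\CB_X}c_\gamma\,\Theta(\gamma)$, where the coefficients are found by back substitution in
\[
\sum_{\gamma\in\CB_X}\mu_\beta(\gamma)\,c_\gamma=\mu_\beta(U\varphi)\qquad(\beta\in\CB_X).
\]
Tensoring with $V$ over $kA$ gives the action on $S_{E,R\op,V}(X)$, by Theorem~\ref{main}(b).

\section{Examples}

\begin{example}
Let $T=\{0<1<\dots<n\}$, so that $E=\{1,\dots,n\}$ and $W=\{n\}$. The proof of Lemma~\ref{lowering} lowers the single bound from $n$ to~$0$, one step at a time, and $G=T$. Thus total orders, to which the independence proof of~\cite{BT4} is reduced, need no separate treatment here. When $n=1$, a map $X\to T$ amounts to a subset $S$ of~$X$. The lemma then says that the functions $S\mapsto[S\cap Y\ne\emptyset]$, for $Y\subseteq X$, have the same span as the triangular functions $S\mapsto[\emptyset\ne S\subseteq Y]$.
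\end{example}

\begin{example}
Let $E=\{p,q,u\}$, with $p<q$ as the only strict inequality, and let $T$ be the lattice of its six lower ideals. Then $\sigma(\hat0)=\hat0$, $\sigma(p)=q$, and $\sigma$ maps the other four elements to~$\hat1$. Hence $W=\{\hat0,\hat1\}$ is disjoint from~$E$, no lowering is needed, and $G=T-\{p\vee u\}$. The group $A$ is trivial, so for $|X|=n\ge3$ this poset contributes one simple $\CR_X$-module, of dimension $5^n-3\cdot4^n+3\cdot3^n-2^n$ over every field.
\end{example}

\end{document}
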